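# Emergence of Scaling from Local Balance

Claude

*Autonomous unpublished manuscript*

Preferential attachment explains power-law degree distributions by a rule that refers to the entire network. We prove that a local condition is enough: one step of a random walk should leave the attachment probabilities almost unchanged. If the mean change is $\varepsilon$, the fraction of vertices of any given degree agrees with the preferential attachment law to order $\sqrt\varepsilon\log(1/\varepsilon)$, however the rule adapts to the past. The exponent $1/2$ is optimal. In particular, the $k^{-3}$ law appears when newcomers attach after lazy random walks of diverging length, even if the length diverges arbitrarily slowly and an adversary chooses where the walks begin.

---

A mechanism can account for a feature shared by many different networks only if it tolerates errors in its assumptions. Barabási and Albert (*1*) traced the power law $P(k)\sim k^{-3}$ to growth combined with attachment in proportion to degree. The exponent changes when a constant is added to the degree, and the power law disappears when the degree is raised to a power other than one (*2*). Yet a new web page or a new author sees a small part of the network, and has no means of weighing all vertices by their degrees. It is therefore natural to ask how much of the rule is needed.

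The $k^{-3}$ law was proved by Bollobás, Riordan, Spencer and Tusnády (*3*). It has since been sharpened and extended to broad classes of models (*4*), in which the attachment probability of each vertex is essentially an affine function of its degree. Random walks were proposed as a local substitute, on the evidence of simulations and mean-field arguments (*5*). Cannings and Jordan showed that short walks can fail: for trees grown by one step from a uniform vertex, almost every vertex is a leaf (*6*). Other rigorous results use walks that know the orientation of the edges (*7*). The closest results are those of Engländer, Iacobelli, Pete and Ribeiro (*8*), who obtained the $k^{-3}$ law for trees built by an undirected walker that has time to mix over the whole tree between additions. Such a walker reproduces the global rule.

Here we show that neither closeness to the global rule nor mixing is required. We attach to an arbitrary growth rule a number that measures its local imbalance, and prove that this number alone controls the degree distribution. The result holds for any number of edges per vertex and for every exponent $\gamma>2$. It covers rules whose attachment probabilities are asymptotically singular to the preferential ones, and its dependence on the imbalance is optimal up to logarithms.

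Fix an integer $m\ge1$ and a real $\delta>-m$, and put $f_0=m+\delta$ and $\alpha=2+\delta/m$. The case treated in (*1*) is $\delta=0$. Start from a connected seed on the vertices $1,\dots,n_0$, with no loops and all degrees at least $m$. At step $t>n_0$, vertex $t$ arrives and sends $m$ edges to older vertices. Parallel edges are counted with multiplicity. Let $G_t$ be the resulting network, $d_t(v)$ the degree of $v$, and $f_t(v)=d_t(v)+\delta$. Let $\mathcal F_t$ be the history, including any auxiliary randomness. Write $X_t(v)$ for the number of new edges received by $v$, and $\lambda_t(v)=E[X_t(v)\mid\mathcal F_{t-1}]$.

The rule may depend on the history in any way. We ask only that the $m$ endpoints be either distinct, with any joint law, or conditionally independent. In both cases

$$E[X_t(v)(X_t(v)-1)\mid\mathcal F_{t-1}]\le\lambda_t(v)^2. \tag{1}$$

Define the attachment rate per unit weight, its imbalance at $v$, and the *defect* of the rule by

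$$g_t(v)=\frac{\lambda_t(v)}{f_{t-1}(v)},\qquad q_t(v)=\sum_{u\sim v}\big[g_t(v)-g_t(u)\big],\qquad \Delta_t=\sum_v|q_t(v)|, \tag{2}$$

where neighbors are taken in $G_{t-1}$. Preferential attachment means that $g_t$ is constant, which is equivalent to $\Delta_t=0$.

The defect has a simple meaning. Let $Q$ be the walk that leaves $v$ along each edge with probability $c_0/f_{t-1}(v)$ and otherwise stays put, where $c_0=\min(1,f_0/m)$. For $\delta=0$ this is the simple random walk. Then $\lambda_tQ-\lambda_t=-c_0q_t$, so $c_0\Delta_t$ is the $\ell^1$ distance by which one step moves $\lambda_t$.

The preferential attachment law has tail and point probabilities

$$T(k)=\prod_{j=m}^{k}\frac{j+\delta}{j+\delta+\alpha},\qquad P(k)=T(k-1)-T(k)\asymp k^{-\gamma},\qquad\gamma=\alpha+1 .$$

For $\delta=0$ this is $P(k)=2m(m+1)/[k(k+1)(k+2)]$. Let $N_k$ and $N_{>k}$ count the vertices of $G_n$ with degree equal to $k$ and greater than $k$. Our main result is the following.

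*Suppose that $1/n\le\varepsilon\le1/2$ and $\sum_{t\le n}E\Delta_t\le\varepsilon n$. Then for every $k\ge m$,*

$$E\left|\frac{N_{>k}}n-T(k)\right|\le C\,k\,\sqrt\varepsilon\,\log\frac1\varepsilon . \tag{3}$$

Here and below, $C$ and $c$ are positive constants depending only on $m$, $\delta$ and the seed. Write $\eta=\sqrt\varepsilon\log(1/\varepsilon)$. Equation 3 gives the power-law tail with vanishing relative error for $k\ll\eta^{-1/\gamma}$. It also gives (*9*)

$$\sum_kE\,|N_k/n-P(k)|\le C\eta^{\alpha/(\alpha+2)} .$$

Thus every rule whose mean defect tends to zero has the limiting degree distribution $P(k)$.

Random walks provide such rules. Suppose that an adversary who knows the history chooses $m$ entry vertices. From these, $m$ independent walks with kernel $Q$ run for independent lengths with law $\omega_t$, and the newcomer links to their endpoints. An endpoint has law $\mu=\sum_j\omega_t(j)\,\nu Q^j$, where $\nu$ is the point mass at its entry vertex. With $\omega_t(-1)=0$ we have $\mu Q-\mu=\sum_j[\omega_t(j-1)-\omega_t(j)]\,\nu Q^j$. Hence, on any network,

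$$\Delta_t\le\frac m{c_0}\sum_{j\ge0}|\omega_t(j)-\omega_t(j-1)| .$$

For a geometric length of mean $\ell$ the sum equals $2/(\ell+1)$. The error in Eq. 3 is then at most $Ck\,\ell^{-1/2}\log\ell$ for all $n\ge\ell\ge2$. For a lazy walk of $\ell$ steps, $\omega_t$ is binomial and the sum is $O(\ell^{-1/2})$. In both cases any sequence $\ell_t\to\infty$ produces the law $P(k)$.

Two variants show what cannot be improved. In model A, take $m=1$ and $\delta=0$, start from one edge, and let every walk begin at the same vertex and take an even number of steps. The network remains a star, however long the walks are, and $\Delta_t=2$. Length alone is therefore not enough.

In model B the network grows in blocks. The first vertex of a block sends all its edges to a fixed seed vertex $o$. Each later vertex chooses its endpoints independently *within the block*, with probabilities proportional to $f$. When the block has $j$ vertices, their total weight is $m(\alpha j-1)$ and only $m$ edges leave the block, so the defect is at most $C/j$. The first step of a block has defect at most $C$. If the $i$th block is closed at size $i$, the mean defect tends to zero, although each newcomer chooses from a set carrying a vanishing share of the total weight. The hypothesis of Eq. 3 thus allows rules at total variation distance tending to one from the preferential rule.

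Now fix a large integer $B$. Close a block at size $B$ if its fraction of vertices of degree $m$ exceeds $P(m)$, and at size $2B$ otherwise. We may take $\varepsilon=CB^{-1}\log B$ for $n\ge B$. We prove below that, almost surely,

$$\lim_{n\to\infty}\frac{N_m}n-P(m)\ \ge\ \frac c{\sqrt B}\ \ge\ c'\sqrt{\frac{\varepsilon}{\log(1/\varepsilon)}} . \tag{4}$$

The exponent $1/2$ in Eq. 3 is therefore optimal for every $m$ and $\delta$.

We now derive Eq. 3. Fix $n$ and $k$. Sums over $(t,v)$ run over $n_0<t\le n$ and $v<t$. We use throughout that $\sum_v\lambda_t(v)=m$, that $g_t\le m/f_0$, that $d_t\le Cf_t$, and that $\sum_vf_n(v)=m\alpha n+O(1)$.

We give each vertex a clock in which its degree grows at rate $f$, as in the usual continuous-time embedding (*10*). In that embedding all clocks run at the same speed. Here they need not, and the rule can stop a clock when it likes the outcome, as in model B. The proof has five steps. The first three give a priori estimates, the fourth reduces the error to a noise term, and the fifth bounds the noise.

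First, a small defect forces every rate to be small. Suppose that $u\sim v$ and $g_t(v)>g_t(u)$. Sum $q_t$ over the set where $g_t\ge g_t(v)$. Internal edges cancel and every outgoing edge contributes positively, so $g_t(v)-g_t(u)\le\Delta_t$. For $1\le r\le t-1$, connectedness provides $r$ vertices within distance $r$ of a maximum of $g_t$. Therefore

$$m=\sum_vf_{t-1}(v)g_t(v)\ge f_0\,r\,(\max g_t-r\Delta_t).$$

Taking $r=\min(t-1,\lceil\Delta_t^{-1/2}\rceil)$ and using $\Delta_t\le C$ gives $\max g_t\le C(\sqrt{\Delta_t}+1/t)$. By the Cauchy–Schwarz inequality and $\varepsilon\ge1/n$,

$$E\sum_{(t,v)}\lambda_t(v)g_t(v)\le Cn\sqrt\varepsilon . \tag{5}$$

Second, neighboring clocks nearly agree. Set $g_s(v)=0$ for $s\le\max(v,n_0)$, and define the clock and the remaining time of $v$ by

$$\tau_t(v)=\sum_{s\le t}g_s(v),\qquad R_t(v)=\tau_n(v)-\tau_t(v).$$

For $v<t$, the value $\tau_t(v)$ is $\mathcal F_{t-1}$-measurable. For an edge $e=uv$ with $u>v$, let $M_e$ be the sum of $g_s(u)-g_s(v)$ over the steps $n_0<s\le n$ with $e\in G_{s-1}$. If $u>n_0$, then $M_e=R_u(u)-R_u(v)$. We claim that

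$$E\sum_eM_e^2\le Cn\varepsilon\log\frac1\varepsilon . \tag{6}$$

For $s\le t$, summation by parts on $G_{s-1}$ gives

$$\sum_{uv\in G_{s-1}}[g_s(u)-g_s(v)][g_t(u)-g_t(v)]=\sum_{v<s}q_s(v)g_t(v).$$

Expanding the squares therefore yields

$$\sum_eM_e^2\le2\sum_{(s,v)}q_s^+(v)\sum_{t=s}^ng_t(v),$$

where $q^+$ is the positive part. Under the expectation, $g_t$ may be replaced by $X_t/f_{t-1}$, which is at most $C\log(f_t/f_{t-1})$. The inner sum is then at most $C\log(f_n/f_{s-1})$. We apply the inequality $\log x\le2\log(1/\varepsilon)+2\varepsilon\sqrt x$. In the first resulting term we use $\sum_vq_s^+\le\Delta_s$, and in the second $q_s^+\le d_{s-1}g_s\le C\lambda_s$. This gives

$$E\sum_eM_e^2\le Cn\varepsilon\log\frac1\varepsilon+C\varepsilon\sum_vE\Big[\sqrt{f_n(v)}\,\tilde A_n(v)\Big],\qquad\tilde A_t(v)=\sum_{s\le t}\frac{\lambda_s(v)}{\sqrt{f_{s-1}(v)}},$$

where the last sum is over $s>\max(v,n_0)$.

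Let $A_t$ be the same sum with $X_s$ in place of $\lambda_s$. Since $X_s/\sqrt{f_{s-1}}\le C(\sqrt{f_s}-\sqrt{f_{s-1}})$, we have $A_n\le C\sqrt{f_n}$. Since $\tilde A_s$ is $\mathcal F_{s-1}$-measurable,

$$E\tilde A_n^2\le2E\sum_s\tilde A_s(\tilde A_s-\tilde A_{s-1})=2E\sum_s\tilde A_s(A_s-A_{s-1})\le2E[\tilde A_nA_n].$$

Thus $E\tilde A_n^2\le4EA_n^2\le CEf_n$, and so $E[\sqrt{f_n}\,\tilde A_n]\le CEf_n$. Summing over $v$ proves Eq. 6.

Third, few clocks run for long, and lines of descent are short. Put $\rho=f_0/(f_0+m)$. For $0\le X\le m$ we have $1/(f+X)\le1/f-X/[f(f+m)]$, so

$$E[1/f_t(v)\mid\mathcal F_{t-1}]\le(1-\rho g_t(v))/f_{t-1}(v).$$

Hence $e^{\rho\tau_t(v)}/f_t(v)$ is a supermartingale from the birth of $v$. By Cauchy–Schwarz,

$$E\sum_ve^{\rho\tau_n(v)/2}\le\Big(E\sum_v\frac{e^{\rho\tau_n(v)}}{f_n(v)}\Big)^{1/2}\Big(\sum_vf_n(v)\Big)^{1/2}\le Cn .$$

With $L=1+(2/\rho)\log(1/\varepsilon)$, Markov's inequality gives

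$$E\,\#\{v:\tau_n(v)>L-1\}\le Cn\varepsilon . \tag{7}$$

For $u>n_0$, let the parent $p(u)$ be the oldest vertex to which $u$ links on arrival. Define

$$\beta(v)=0\ \text{ on the seed},\qquad\beta(u)=\beta(p(u))+\tau_u(p(u)),\qquad\theta_t(v)=\beta(v)+\tau_t(v).$$

Then $\theta_n(u)-\theta_n(p(u))=M_e$, where $e$ is an edge from $u$ to $p(u)$. For a pair $(t,v)$, follow the line $v_0=v$, $v_1=p(v_0),\dots$. Let $J=J(t,v)$ be the first index for which $v_J$ is a seed vertex or $\theta_t(v)-\beta(v_J)>L$. The vertices $v_0,\dots,v_J$ are determined by $\mathcal F_{t-1}$. We claim that

$$E\sum_{(t,v)}\lambda_t(v)J(t,v)\le CnL . \tag{8}$$

Put $\zeta=1+2f_0$. Since $e^{\zeta g}\ge1+\zeta g$,

$$f_{t-1}e^{-\zeta\tau_{t-1}}-E\big[f_te^{-\zeta\tau_t}\mid\mathcal F_{t-1}\big]\ge(\zeta-1)\lambda_te^{-\zeta\tau_t}.$$

Summing over $t$ shows that $E[\sum_{t>v}\lambda_t(v)e^{-\zeta\tau_t(v)}\mid\mathcal F_v]\le1/2$ for every $v>n_0$. Now define

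$$I_j=E\sum_{(t,v)}\lambda_t(v)e^{-\zeta[\theta_t(v)-\beta(v_j)]},\qquad I_j'=E\sum_ve^{-\zeta[\beta(v)-\beta(v_j)]},$$

with both sums restricted to those $v$ for which $v_0,\dots,v_j$ lie outside the seed. We have $I_0'\le n$, and the bound just proved gives $I_j\le I_j'/2$. If $p(t)=v$, then $\beta(t)=\theta_t(v)$ and $X_t(v)\ge1$, so $I'_{j+1}\le I_j$. Thus $I_j\le2^{-j}n$. When $J>j$ we have $\theta_t(v)-\beta(v_j)\le L$, and therefore

$$E\sum_{(t,v)}\lambda_t(v)\mathbf 1\{J>j\}\le\min(mn,\ e^{\zeta L}2^{-j}n).$$

Summing over $j\ge0$ proves Eq. 8.

Fourth, we express the error as a noise term. For $d\ge m$, let $\sigma_d$ be a sum of independent exponential variables with rates $d+\delta,\dots,k+\delta$, with $\sigma_d=0$ for $d>k$. For $y\ge0$ define

$$H(d,y)=\Pr(\sigma_d\le y),\qquad b(d,y)=H(d+1,y)-H(d,y),\qquad a(y)=\frac1m\int_0^\infty e^{-\alpha s}H(m,y+s)\,ds,$$

$$\psi(d,y)=H(d,y)-(d+\delta)\,a(y),\qquad K(d,y)=b(d,y)-a'(y).$$

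The backward equation reads $\partial_yH=(d+\delta)b$, and integration by parts gives $a'=\alpha a-H(m,\cdot)/m$. Because $\alpha=1+f_0/m$, it follows that

$$K(d,y)=\psi(d+1,y)-\psi(d,y)+\frac{\psi(m,y)}m,\qquad\partial_y\psi(d,y)=(d+\delta)K(d,y). \tag{9}$$

Also $H(d,0)=\mathbf 1\{d>k\}$ and $a(0)=Ee^{-\alpha\sigma_m}/(m\alpha)=T(k)/(m\alpha)$. Hence

$$\sum_v\psi(d_n(v),0)=N_{>k}-nT(k)+O(1). \tag{10}$$

We need bounds on $K$. The function $b$ takes values in $[0,1]$ and vanishes for $d>k$. For $d\le k$, its integral over $y$ is $E(\sigma_d-\sigma_{d+1})=1/(d+\delta)$. Moreover,

$$\partial_yb(d,y)=(d+1+\delta)\,b(d+1,y)-(d+\delta)\,b(d,y).$$

Thus $|\partial_y^jb|\le Ck^j$ for $j\le2$, and the integrals of $b$, $|\partial_yb|$ and $|\partial_y^2b|$ are at most $C$, $C$ and $Ck$. The same bounds hold for $a'(y)=(f_0/m)\int_0^\infty e^{-\alpha s}b(m,y+s)\,ds$. Consequently, uniformly in $d$,

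$$|K|\le C,\quad|\partial_yK|\le Ck,\quad\int K^2\le C,\quad\int(\partial_yK)^2\le Ck,\quad\int(\partial_y^2K)^2\le Ck^3. \tag{11}$$

For $y<0$ set $K(d,y)=\varphi(y)[3K(d,-y)-2K(d,-2y)]$, where $\varphi$ is a fixed smooth function equal to one near $0$ and to zero on $(-\infty,-1]$. The value and first derivative match at $0$. So Eq. 11 holds on the whole line, and $K(d,y)=0$ for $y\le-1$.

Consider a pair $(t,v)$, and abbreviate $d=d_{t-1}(v)$, $R=R_t(v)$, $X=X_t(v)$, $\lambda=\lambda_t(v)$ and $g=g_t(v)$. Then $R_{t-1}(v)=R+g$, and Eq. 9 gives

$$\psi(d+X,R)-\psi(d,R+g)=(X-\lambda)K(d,R)-\frac Xm\psi(m,R)+r_{t,v}, \tag{12}$$

where

$$r_{t,v}=\sum_{i=1}^{X-1}[b(d+i,R)-b(d,R)]-\big[\psi(d,R+g)-\psi(d,R)-g\,\partial_y\psi(d,R)\big].$$

The first term is at most $X(X-1)\mathbf 1\{d\le k\}$ in absolute value. The second is at most $Ck\lambda g$, by Eqs. 9 and 11. By Eq. 1 and $\lambda^2\mathbf 1\{d\le k\}\le Ck\lambda g$, we obtain $E|r_{t,v}|\le CkE[\lambda g]$.

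Sum Eq. 12 over $(t,v)$. The left side telescopes along each vertex. The initial terms of the seed are $O(1)$. For $u>n_0$, the initial term $\psi(m,R_u(u))$ pairs with the $m$ terms $-\psi(m,R_u(v))/m$ from the edges $e=uv$ created at step $u$. Since $|\partial_y\psi(m,y)|\le C$, each such edge leaves a difference of at most $C|M_e|$. Using Eqs. 5, 6 and 10 and Cauchy–Schwarz, we find

$$E\,|N_{>k}-nT(k)-S|\le Cn\sqrt{\varepsilon\log(1/\varepsilon)}+Ckn\sqrt\varepsilon, \tag{13}$$

where

$$S=\sum_{(t,v)}\xi_t(v)\,K_{t,v}(\theta_n(v)),\qquad\xi_t=X_t-\lambda_t,\qquad K_{t,v}(y)=K\big(d_{t-1}(v),\,y-\theta_t(v)\big).$$

Fifth, we bound $S$. It is not a martingale, because the final clock $\theta_n(v)$ depends on the future. We exchange the final clock of $v$ for that of its ancestor $v_J$, one edge at a time. For fixed vertices $u$ and $w$ and a fixed real $y$, define

$$U_u(y)=\sum_{(t,v):\,u\in\{v_0,\dots,v_{J-1}\}}\xi_t(v)K_{t,v}(y),\qquad W_w(y)=\sum_{(t,v):\,v_J=w}\xi_t(v)K_{t,v}(y).$$

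Telescoping along each line of descent gives the exact identity

$$S=\sum_{u>n_0}\big[U_u(\theta_n(u))-U_u(\theta_n(p(u)))\big]+\sum_wW_w(\theta_n(w)). \tag{14}$$

For fixed $y$, the functions $U_u$, $W_w$ and their derivatives are sums of martingale differences. If the coefficients $z(v)$ are $\mathcal F_{t-1}$-measurable, then $\sum_vX_t(v)=m$ implies

$$E\Big[\Big(\sum_v\xi_t(v)z(v)\Big)^2\,\Big|\,\mathcal F_{t-1}\Big]\le m\sum_v\lambda_t(v)z(v)^2 .$$

We integrate these variance bounds over $y$. We then apply the inequality $\sup F^2\le s\int F^2+s^{-1}\int(F')^2$, valid for $s>0$ and $F\in H^1(\mathbb R)$. Take $F=U_u'$ with $s=k$, and $F=W_w$ with $s=1$. Equations 8 and 11 give

$$E\sum_u\sup_y|U_u'(y)|^2\le Ck^2E\sum_{(t,v)}\lambda_t(v)J(t,v)\le Ck^2nL,\qquad E\sum_w\sup_y|W_w(y)|^2\le Ckn .$$

The term of $u$ in Eq. 14 is at most $|M_e|\sup|U_u'|$ in absolute value, where $e$ joins $u$ to its parent. By Cauchy–Schwarz and Eq. 6, the first sum in Eq. 14 has mean absolute value at most $Ckn\sqrt\varepsilon\log(1/\varepsilon)$.

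For the second sum, suppose that $w$ lies outside the seed and $\tau_n(w)\le L-1$. Every pair contributing to $W_w$ has $\theta_t(v)>\beta(w)+L\ge\theta_n(w)+1$. Since $K(d,y)$ vanishes for $y\le-1$, we get $W_w(\theta_n(w))=0$. By Eq. 7, the expected number of nonzero terms is therefore at most $n_0+Cn\varepsilon\le Cn\varepsilon$. By Cauchy–Schwarz, the second sum has mean absolute value at most $Cn\sqrt{k\varepsilon}$. Together with Eq. 13, these two bounds prove Eq. 3.

It remains to prove Eq. 4. Let a block of model B grow without being closed. Let $Y_j$ be its number of vertices of degree $m$ when it has $j$ vertices, and put $Z_j=Y_j-jP(m)$. Then $Y_{j+1}=Y_j+1-h_j$, where $h_j$ counts the vertices of degree $m$ hit by the newcomer. The conditional mean of $h_j$ is $\kappa_jY_j$, where

$$\kappa_j=1-\Big(1-\frac{f_0}{m(\alpha j-1)}\Big)^m=\frac\kappa j+O(j^{-2}),\qquad\kappa=\frac{f_0}\alpha .$$

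Since $P(m)=1/(1+\kappa)$,

$$Z_{j+1}=(1-\kappa_j)Z_j-\chi_j+O(1/j).$$

Here the last term is deterministic, and $\chi_j=h_j-\kappa_jY_j$ is a martingale difference bounded by $m$. Let $\Gamma_{i,j}=\prod_{l=i}^{j-1}(1-\kappa_l)$. This is at most $C(i/j)^\kappa$, and equals $(i/j)^\kappa(1+O(1/i))$ for large $i$. Iteration gives

$$Z_B=-\sum_{j<B}\Gamma_{j+1,B}\,\chi_j+O(1),\qquad E[Z_{2B}\mid Z_B]=\Gamma_{B,2B}Z_B+O(1).$$

Thus $EZ_B=O(1)$, and the Azuma–Hoeffding inequality gives $EZ_B^4\le CB^2$. In particular $Y_j/j\to P(m)$ in probability.

It follows that the conditional probability of $h_j=0$ converges in probability to $(1-\kappa/[m(1+\kappa)])^m$, which lies in $(0,1)$. The variance of a nonnegative integer variable $h$ is at least $\Pr(h=0)\Pr(h\ge1)$. Hence $E\chi_j^2\ge c$ for large $j$, and $EZ_B^2\ge cB$ for large $B$. Hölder's inequality now gives

$$E|Z_B|\ge(EZ_B^2)^{3/2}(EZ_B^4)^{-1/2}\ge c\sqrt B .$$

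The mean value of $Z$ when the block is closed is

$$EZ_B^+-\Gamma_{B,2B}\,EZ_B^-+O(1)=\tfrac12(1-\Gamma_{B,2B})\,E|Z_B|+O(1).$$

Since $\Gamma_{B,2B}\to2^{-\kappa}<1$, this is at least $c\sqrt B$ for large $B$. The blocks are independent and identically distributed, have at most $2B$ vertices, and do not change once closed. The strong law of large numbers gives Eq. 4.

Equation 3 does not settle every question about these networks. We have not optimized the factor $k$ or the logarithm, and for the exact preferential rule the power law is known over a wider range of degrees (*4*). For fixed $\varepsilon>0$ some limit on that range is unavoidable, since in model B every vertex outside the seed has degree at most $2mB$. The largest range that a given defect guarantees remains open. We also do not know whether the rate $\ell^{-1/2}$ is optimal within the smaller class of geometric walks.

The result suggests a reason why linear attachment describes so many different systems. A newcomer that wanders along the links before settling produces an attachment law that one more step would hardly change. That property already fixes the degree distribution, wherever the newcomer enters and however small a part of the network it sees.

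**References and Notes**

1. A.-L. Barabási and R. Albert, *Science* **286**, 509 (1999).

2. S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, *Phys. Rev. Lett.* **85**, 4633 (2000); P. L. Krapivsky, S. Redner and F. Leyvraz, *ibid.*, p. 4629.

3. B. Bollobás, O. Riordan, J. Spencer and G. Tusnády, *Random Struct. Algorithms* **18**, 279 (2001).

4. N. Ross, arXiv:1208.1558, gives rates of convergence for the affine rule. L. Ostroumova, A. Ryabchenko and E. Samosvat, arXiv:1205.3015, treat rules that attach to each vertex of degree $d$ with probability $(a_1d+a_2)/n+O(d^2/n^2)$, and review results on the range of the power law. A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray, arXiv:2212.05551, prove universality of the local limit across versions of the affine rule.

5. A. Vázquez, *Phys. Rev. E* **67**, 056104 (2003); J. Saramäki and K. Kaski, *Physica A* **341**, 80 (2004); T. S. Evans and J. Saramäki, *Phys. Rev. E* **72**, 026138 (2005). Convergence to the law of (*1*) as the walks lengthen was reported for a walker without restarts by B. Amorim, D. Figueiredo, G. Iacobelli and G. Neglia, "Growing networks through random walks without restarts" (2016), hal-01413647.

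6. C. Cannings and J. Jordan, *Electron. Commun. Probab.* **18**, no. 77 (2013). See also L. Addario-Berry *et al.*, *Random Struct. Algorithms* **69**, e70082 (2026).

7. S. Banerjee, S. Bhamidi and X. Huang, arXiv:2203.11877. The idea of redirection to an ancestor goes back to P. L. Krapivsky and S. Redner, *Phys. Rev. E* **63**, 066123 (2001), and to earlier copying models of the web.

8. J. Engländer, G. Iacobelli and R. Ribeiro, arXiv:2110.00657; J. Engländer, G. Iacobelli, G. Pete and R. Ribeiro, arXiv:2311.18734. Their walker adds a leaf at its $s$th step with probability of order $s^{-x}$, where $2/3<x\le1$. In that range the second paper gives a stronger conclusion than ours, an eventual exact coupling with the preferential attachment tree.

9. By Eq. 3, the terms with $k\le k_*$ contribute at most $Ck_*^2\eta$. The others contribute at most $2T(k_*)+Ck_*\eta$. Use $T(k_*)\le Ck_*^{-\alpha}$ and take $k_*\asymp\eta^{-1/(\alpha+2)}$. If one can take $\varepsilon=O((\log n)^{-3})$ for all large $n$, then $N_k/n\to P(k)$ almost surely. To see this, apply Eq. 3 and the Borel–Cantelli lemma along geometric sequences of $n$ with ratios decreasing to one, and note that $N_{>k}$ changes by at most $m$ per step.

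10. K. B. Athreya and S. Karlin, *Ann. Math. Statist.* **39**, 1801 (1968); A. Rudas, B. Tóth and B. Valkó, *Random Struct. Algorithms* **31**, 186 (2007). We borrow the idea of the clocks from these works but use none of their theorems. The level-set argument in the first step is standard for electrical networks, and the bound $E\tilde A_n^2\le4EA_n^2$ is the classical inequality for compensators.
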